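# Embedded solitons with several phonon resonances in the double sine-Gordon lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice kinks are believed to move without radiation only at velocities that resonate with a single linear wave. We prove that this rule fails for the discrete double sine-Gordon equation with interactions beyond the nearest neighbors. For any positive strength of the second harmonic, the Josephson junction array with mutual inductance has infinitely many exact embedded solitons with three resonances. Their velocities and inductance ratios are dense in the three-resonance region. For every odd $m\ge3$, lattices with interaction range $m-1$ have embedded solitons with exactly $m$ resonances. The solitons are labelled by $m$ integers. The proof rests on the fact that the Stokes constants of all resonances are boundary values of one analytic function.

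## I. Introduction

The discrete double sine-Gordon (DDbSG) equation models arrays of Josephson junctions whose current-phase relation has a second harmonic [1–3]. A kink moving in such a lattice with velocity $v$ excites the linear waves that satisfy $\omega_L(q)=vq$ [4]. For special parameters the radiation cancels and the kink is exponentially localized. Such a kink is called an embedded soliton (ES) [5].

Aigner, Champneys and Rothos [6] found numerically that ESs disappear when the resonance equation acquires more than one positive root. Zolotaryuk and Starodub [3] studied the DDbSG lattice with the further-neighbor interactions caused by mutual inductance. They concluded that the same rule holds there, and used it to explain how these interactions change the existence range of ESs.

The analytical results known to us for a prescribed nonlinearity also concern one resonance. Alfimov, Medvedeva and Pelinovsky [7] argued heuristically that two complex singularities of the continuum soliton produce an infinite sequence of ESs. They regarded localized waves with several resonances as highly doubtful. Baldomá, Guardia and Pelinovsky [8] proved the existence of such a sequence for a fourth-order differential equation with one resonance. The inverse method [9] gives exact kinks, but it adapts the potential to the solution.

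Here we show that the single-root rule is false in the model of Ref. [3], and that the number of resonances of an ES can be arbitrarily large. The difficulty is that the resonant waves have amplitudes of different exponential orders. Each must be found with a small relative error, and its prefactor, the Stokes constant, must be shown to be nonzero.

We take the interference of two singularities from Refs. [7,8]. Integral equations for the Stokes constants of lattice kinks appear in Ref. [10]. Proving that the first Stokes constant is nonzero by positivity is an idea known for area-preserving maps [11,12]. The new steps are the simultaneous control of all resonances and an analytic continuation from the first Stokes constant to the higher ones.

Section II introduces the model, and Sec. III describes its resonances. The main theorem is stated and proved in Sec. IV, except for the nonvanishing of the Stokes constants, which occupies Sec. V. The last section contains the conclusions.

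## II. The model and the traveling wave equation

Without dissipation and bias the equations of motion are

$$\ddot\phi_n-\kappa\sum_{j\ge1}D_j(\phi_{n+j}-2\phi_n+\phi_{n-j})+\sin\phi_n+\eta\sin2\phi_n=0,\qquad \eta>0. \tag{1}$$

The linear spectrum is $\omega_L^2=1+2\eta+\kappa\Omega^2$, where $\Omega\ge0$ and

$$\Omega^2(q)=4\sum_jD_j\sin^2\frac{jq}{2}=4A(X)\sin^2\frac q2,\qquad X=\cos q. \tag{2}$$

We consider three families of lattices. Each has an odd integer $m$ and a parameter $\mu$ in a connected open set $\mathcal D\subset\mathbb R^{m-2}$.

**(a)** The model of Ref. [3], with $D_1=1+2\nu+3\nu^2$, $D_2=-\nu-2\nu^2$, $D_3=\nu^2$. Here $A=1-2\nu X+4\nu^2X^2$, and $\nu$ is the ratio of the mutual inductance to the self-inductance. We take $m=3$ and $\mu=\nu\in(-1/4,1/10)$.

**(b)** The same array with the inductance matrix inverted exactly, $A=(1+2\nu X)^{-1}$. The $D_j$ decay exponentially. We take $m=3$ and $\mu=\nu\in(-1/2,1/10)$.

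**(c)** For any odd $m\ge3$, the lattices of range $m-1$ with $A=1+\sum_{l=1}^{m-2}\mu_l(1-X)^l$. Here $\mathcal D$ is a small ball around the origin.

In all cases $\mu=0$ gives the nearest-neighbor lattice. Put $v=c\sqrt\kappa$ and $c_0^2=A(1)$. For $0<c<c_0$ define

$$h^2=\frac{1+2\eta}{\kappa(c_0^2-c^2)},\qquad F(\phi)=\frac{\sin\phi+\eta\sin2\phi}{1+2\eta},\qquad \sigma(q)=\frac{\Omega^2(q)-c^2q^2}{c_0^2-c^2}.$$

The ansatz $\phi_n(t)=\phi(x)$, $x=h(n-vt)$, gives

$$\sum_jD_j\frac{\phi(x+jh)-2\phi(x)+\phi(x-jh)}{h^2}-c^2\phi''=(c_0^2-c^2)F(\phi). \tag{3}$$

An ES is a solution that tends exponentially to $0$ and $2\pi$ as $x\to-\infty$ and $x\to+\infty$. With $\hat G(k)=\int e^{-ikx}G\,dx$, Eq. (3) for an ES reads

$$\frac{\sigma(hk)}{(hk)^2}\,\widehat{\phi''}(k)=\hat G(k),\qquad G=F(\phi). \tag{4}$$

Since $\sigma=q^2+O(q^4)$, the limit $h\to0$ is $\Phi''=F(\Phi)$. Its kink is

$$\Phi=2\arctan e^{x+a}+2\arctan e^{x-a},\qquad \sinh a=\sqrt{2\eta}. \tag{5}$$

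It satisfies $e^{i\Phi}=(\sinh x-i\cosh a)/(\sinh x+i\cosh a)$. The singularities closest to the real axis are $\pm a\pm i\pi/2$.

## III. Linear spectrum and resonances

With $B=\sqrt A$ and $0<q<2\pi$ we have

$$\Omega''=-\tfrac12\sin\tfrac q2\,\left[B+4(1+2X)B'-4(1-X^2)B''\right]. \tag{6}$$

The bracket is positive in all three cases.

- In (a), $BB''=3\nu^2/A\le4\nu^2$. So $B$ times the bracket is at least $1-4\nu-16\nu^2+(16\nu-10)\nu X+52\nu^2X^2$, which is at least $(27-128\nu-896\nu^2)/52>0$.
- In (b), the bracket equals $B^5(1+2\nu)(1-6\nu-4\nu X)$.
- In (c), it equals 1 at $\mu=0$. We choose $\mathcal D$ so that it stays positive, together with $A$.

Thus $\Omega$ consists of identical, symmetric, strictly concave arches. The resonance equation $\omega_L=vq$ is $\sigma(q)+h^2=0$. At $h=0$ it becomes

$$\Omega(q)=cq. \tag{7}$$

Let $c_n(\mu)$ be the maximum of $\Omega/q$ on $(2\pi n,2\pi n+2\pi)$ for $n\ge1$. In the connected open region

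$$\mathcal P=\{(c,\mu):\ \mu\in\mathcal D,\ c_{(m+1)/2}<c<c_{(m-1)/2}\},$$

Eq. (7) has exactly $m$ positive roots $q_1<\dots<q_m$, all simple. For small $h$, the equation $\omega_L=vq$ also has exactly $m$ positive roots, $q_j+O(h^2)$. We write $\mathbf q=(q_1,\dots,q_m)$.

**Lemma 1.** (i) *If $q<p$ are positive roots of (7), then $q$ is simple and*

$$\frac{\Omega'(p)-c}{\Omega'(q)-c}<1. \tag{8}$$

(ii) *The determinant $J=\det(\mathbf q,\partial_c\mathbf q,\partial_\mu\mathbf q)$ is nonzero on an open dense subset of $\mathcal P$.*

*Proof.* (i) By concavity and symmetry, $|\Omega'|$ decreases strictly as the value of $\Omega$ grows. Hence $|\Omega'(p)|<|\Omega'(q)|$. If $0\le\Omega'(q)\le c$, the line would pass above the rest of this arch and above all later ones, so $p$ could not exist. Therefore $\Omega'(q)>c$ or $\Omega'(q)<0$. Both cases give (8).

(ii) Multiply row $j$ by $(\Omega'(q_j)-c)/q_j$. By implicit differentiation of (7), the row becomes

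$$\left(\Omega'(q_j)-c,\ \ 1,\ \ -\tfrac c2\,\partial_\mu\ln A(X_j)\right),\qquad X_j=\cos q_j.$$

At $\mu=0$ the last $m-1$ columns are the values of a basis of the polynomials of degree at most $m-2$. The points $X_j$ decrease strictly, because $\Omega(q_j)$ increases. The first column alternates in sign, and no such polynomial has $m-1$ sign changes. Thus $J\ne0$ at $\mu=0$. Since $J$ is real analytic on $\mathcal P$, the claim follows. ∎

## IV. Embedded solitons with several resonances

### A. Main result

The half-distance between the two subkinks in (5), measured in lattice spacings, is

$$T=a/h=a\sqrt{\kappa(c_0^2-c^2)/(1+2\eta)}. \tag{9}$$

**Theorem.** *Fix $\eta>0$ and one of the families (a)–(c). There are an open dense set $\mathcal P^0\subset\mathcal P$ and continuous functions $\Theta_1,\dots,\Theta_m:\mathcal P^0\to\mathbb C\setminus\{0\}$, independent of $\eta$, with the following properties. Let $\mathcal N$ be a sufficiently small ball around any point of $\mathcal P^0$, and let $\mathcal N'$ be the concentric ball of half the radius. Let $\vartheta_j$ be a continuous branch of $\arg\Theta_j$ on $\mathcal N$.*

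(i) *Let $\mathbf n$ be any sufficiently long integer vector in the open cone $\{s\,\mathbf q(c,\mu):s>0,\ (c,\mu)\in\mathcal N'\}$. Then there are $\kappa$ and $(c,\mu)\in\mathcal N$ for which Eq. (1) has an ES with velocity $c\sqrt\kappa$, and $\omega_L(q)=vq$ has exactly $m$ positive roots. The profile obeys $|\phi-\Phi|\le Ch^2e^{-|x|/2}$, and as $|\mathbf n|\to\infty$,*

$$Tq_j+\vartheta_j=\pi\left(n_j+\tfrac12\right)+o(1),\qquad j=1,\dots,m. \tag{10}$$

(ii) *Conversely, there is $\epsilon_0>0$ such that the following holds for $(c,\mu)\in\mathcal N$. If $\phi$ is an ES and $\phi-\Phi$ is odd, is $O(e^{-|x|/2})$ and is bounded by $\epsilon_0$, then (10) holds as $\kappa\to\infty$ with some integers $n_j$.*

In particular, the pairs $(c,\mu)$ that carry an ES with $m$ resonances are dense in $\mathcal P$. Counting the vectors $\mathbf n$ shows that, for large $\kappa_0$, there are at least $\mathrm{const}\cdot\kappa_0^{m/2}$ such solitons with $\kappa\le\kappa_0$.

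Below, $(c,\mu)$ ranges over a compact subset of $\mathcal P$ and $h$ is small. Constants $C$ may depend on this subset and on $\eta$.

### B. An auxiliary problem

We first solve a modified equation that has a localized solution for all parameters.

Put $q_{-j}=-q_j$ and $r_j=-1/\sigma'(q_j)$. Sums over $j$ now run over $\pm1,\dots,\pm m$. The function $\rho(q)=q^{-2}-1/\sigma(q)$ is regular at $q=0$. The difference $\rho-\sum r_j/(q-q_j)$ is even, analytic in a strip $|\mathrm{Im}\,q|\le b$, and $O(q^{-2})$ there. Its inverse Fourier transform $K_0(s)$ is therefore real, even and $O(e^{-b|s|})$. Define the real functions

$$Z(s)=\sum_j ir_je^{iq_js},\qquad K(s)=K_0(s)+Z(s)\mathbf 1_{s>0}. \tag{11}$$

Let $x_*=-a-i\pi/2$ and

$$\theta(x)=\tfrac12(1+\operatorname{erf}x)+(\alpha_1x+\alpha_3x^3)e^{-x^2}.$$

Because $a>0$, the number $x_*^2$ is not real. So we can choose real $\alpha_1,\alpha_3$ such that $\theta(x_*)=0$. Set

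$$\mathsf RG(x)=h\int_{\mathbb R}\left[K(s/h)-\theta(x)Z(s/h)\right]G(x-s)\,ds. \tag{12}$$

We have $K(s)-K(-s)=Z(s)$ and $\theta(x)+\theta(-x)=1$. The bracket is thus invariant under $(x,s)\to(-x,-s)$, and $\mathsf R$ preserves oddness.

Write $x=x_1+ix_2$ and $\delta=\pi/2-|x_2|$. Let $d(x)$ be the minimum of 1 and the distance to $\{\pm a\pm i\pi/2\}$, so that $d\ge2\delta/\pi$. We work in the strip $\delta>Yh$, with a large constant $Y$ chosen below. Our functions are odd, analytic in the strip and real on the real axis. The norms are

$$\|w\|=\sup\delta^2e^{|x_1|/2}|w|,\qquad \|H\|_*=\|d^2H\|.$$

Let $V=F'(\Phi)$, and let $\mathsf SH$ be the odd decaying solution of $\chi''-V\chi=H$.

**Lemma 2.** *With $C$ independent of $h$ and $Y$,*

$$\|\mathsf RH\|\le C\|H\|_*/Y,\qquad \|\mathsf R\Phi''\|\le Ch^2,\qquad \|\mathsf SH\|\le C\|H\|_*. \tag{13}$$

*Proof.* By oddness we may take $x_1\le0$. The bracket in (12) is then bounded by $C[\min(1,e^s)+e^{-|x_1|}]$. Its product with $e^{-|x_1-s|/2}$ is at most

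$$Ce^{-|x_1|/2}\left(e^{-|s|/2}+e^{-|x_1-s|/2}\right).$$

For $k=2,3$, the integral of this expression against $d(x-s)^{-k}$ is at most $Ce^{-|x_1|/2}\delta^{1-k}$. With $k=2$ we get $|\mathsf RH|\le Ch\delta^{-3}e^{-|x_1|/2}\|H\|_*$, which gives the first bound.

The bracket has a primitive in $s$ that obeys the same estimate with an extra factor $h$. Integrating by parts and using $|\Phi'''|\le Cd^{-3}e^{-|x_1|}$ gives the second bound.

For the third bound let $u_1=\Phi'$ and $u_2=u_1\int_0^xu_1^{-2}$. On the real axis

$$\chi=-u_1\int_0^xu_2H-u_2\int_x^\infty u_1H.$$

This is the only bounded odd solution, and $|\chi|+|\chi'|\le Ce^{-|x|/2}\|H\|_*$.

We continue $\chi$ along the vertical segment from $x_1$ to $x$. Let $\Gamma(x,s)$ be the homogeneous solution with $\Gamma=0$ and $\partial_x\Gamma=1$ at $x=s$. Near a singular point $x_s$ there are two homogeneous solutions with unit Wronskian:

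$$u_1=O(1/d),\qquad u_1\int_{x_s}^xu_1^{-2}=O(d^2).$$

Away from the singular points $V$ is bounded. Since $d(s)\ge d(x)$ on the segment, it follows that $|\Gamma(x,s)|\le Cd(s)^2/d(x)$. The homogeneous part of $\chi$ is at most $Ce^{-|x_1|/2}\|H\|_*/d(x)$. Therefore

$$|\chi(x)|\le \frac{Ce^{-|x_1|/2}\|H\|_*}{d(x)}\left(1+\int_{x_1}^x\frac{|ds|}{\delta(s)^2}\right)\le\frac{Ce^{-|x_1|/2}\|H\|_*}{\delta(x)^2}.\qquad∎$$

Let $G=F(\Phi+w)$ and $N(w)=G-F(\Phi)-Vw$. The auxiliary problem is

$$w=\mathsf RG+\mathsf S\left[V\mathsf RG+N(w)\right]. \tag{14}$$

Since $|e^{\pm i\Phi}|\le C/d$, the first two derivatives of $F$ at $\Phi+w$ are $O(d^{-2})$ for $|w|\le1$. By Lemma 2, the right side of (14) at $w=0$ has norm at most $C_0h^2$, with $C_0$ independent of $Y$. On the ball $\|w\|\le2C_0h^2$ we have $|w|\le2C_0/Y^2$, and the Lipschitz constant is at most $C(Y^{-1}+C_0Y^{-2})$. We fix $Y$ so that this is below $1/2$.

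Then (14) has a unique solution in the ball. On the real axis it depends continuously on $(h,c,\mu)$, because the iterates do and they converge uniformly.

The function $\chi=w-\mathsf RG$ satisfies $\|\chi\|\le Ch^2$ and $\chi''=G-\Phi''$. Hence $\phi=\Phi+w$ obeys

$$\phi''=G+(\mathsf RG)''. \tag{15}$$

Suppose now that

$$\hat G(q_j/h)=0,\qquad j=1,\dots,m. \tag{16}$$

Then the term with $\theta$ in (12) vanishes. Each function $\int_0^\infty e^{iq_js/h}G(x-s)\,ds$ decays at both ends, and its transform is $\hat G(k)/[i(k-q_j/h)]$. Thus $\widehat{\mathsf RG}=h^2\rho(hk)\hat G$, and (15) turns into (4). So **under the conditions (16), $\phi$ is an ES.**

### C. Amplitudes of the resonant waves

Near $x_*$ we put $x=x_*+h\zeta$ and $y=\mathrm{Im}\,\zeta$. The limiting problem will be

$$\mathcal G=-i\zeta^{-2}e^{2iW},\qquad W=\Xi+K*\mathcal G,\qquad \Xi''=\mathcal G+i\zeta^{-2}. \tag{17}$$

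The convolution is taken along horizontal lines. We seek $W$ and $\Xi$ analytic in some upper half-plane and $O(y^{-2})$ uniformly in $\mathrm{Re}\,\zeta$. For later use we allow any complex kernel $K$ that is bounded and has a bounded primitive.

**Lemma 3.** *Problem (17) has a solution, and any two solutions agree for large $y$. The function*

$$E(q)=\frac1{i\pi}\int_{\mathrm{Im}\,\zeta=y}e^{-iq\zeta}\mathcal G(\zeta)\,d\zeta \tag{18}$$

*is continuous, vanishes for $q\le0$, and equals $2q+O(q^3)$ as $q\to0^+$. For kernels with common bounds, $E$ is continuous under pointwise convergence of $K$, locally uniformly in $q$. It is analytic in any parameter in which $K$ is analytic.*

*Proof.* Write $\mathcal G+i\zeta^{-2}=2\zeta^{-2}W+N_0(W)$. Then

$$\Xi''-2\zeta^{-2}\Xi=H,\qquad H=2\zeta^{-2}K*\mathcal G+N_0(W).$$

The homogeneous solutions $\zeta^2$ and $\zeta^{-1}$ are excluded by the decay condition. Hence

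$$\Xi=\frac13\int_{i\infty}^\zeta\left(\frac{\zeta^2}s-\frac{s^2}\zeta\right)H(s)\,ds$$

along the vertical line. If $|H|\le|\zeta|^{-2}y^{-2}$, this gives $|\Xi|\le y^{-2}$.

Integration by parts gives $|K*\zeta^{-2}|\le Cy^{-2}$, and $|H|\le|\zeta|^{-2}y^{-2}$ implies $|K*H|\le Cy^{-3}$. As for (14), we obtain a contraction in the norm $\sup y^2|W|$. It acts on any sufficiently large ball once the half-plane is high enough. This proves existence and uniqueness.

The iterates are continuous, respectively analytic, in $K$ by dominated convergence. They converge uniformly, so $W$ and $E$ inherit these properties.

Finally, (18) does not depend on $y$, and the term $-i\zeta^{-2}$ contributes $2\max(q,0)$. The rest is bounded by $Ce^{qy}y^{-3}$. Take $y\to\infty$ for $q\le0$, and $y=1/q$ for small $q>0$. ∎

For the kernel (11) we define the **Stokes constants** $\Theta_j=E(q_j)/q_j$. They are continuous on $\mathcal P$ and independent of $\eta$.

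**Proposition 1.** *For the solution of (14), uniformly on compact subsets of $\mathcal P$ as $h\to0$,*

$$\Lambda_j:=\frac{h\,e^{\pi q_j/2h}}{2\pi iq_j}\,\hat G(q_j/h)=\mathrm{Re}\left(\Theta_je^{iq_jT}\right)+o(1). \tag{19}$$

*Proof.* Take any sequence $h\to0$ along which $(c,\mu)$ converges. Let $W_h$, $\Xi_h$ and $\mathcal G_h$ denote $w$, $\chi$ and $h^2G$ as functions of $\zeta$. The first two are bounded by $C/y^2$ for $Y<y<\pi/2h$. By Montel's theorem, a subsequence converges locally uniformly to some $W$ and $\Xi$.

From the formula for $e^{i\Phi}$,

$$\frac{\eta\, e^{2i\Phi}}{2i(1+2\eta)}=-\frac{i}{(x-x_*)^2}+O\left(|x-x_*|^{-1}\right).$$

The other exponentials in $F$ are less singular. Hence $\mathcal G_h\to\mathcal G=-i\zeta^{-2}e^{2iW}$, and $\Xi''=\mathcal G+i\zeta^{-2}$.

Fix a line $y=\mathrm{const}>Y$. The bound $|G|\le Cd^{-2}e^{-|x_1|/2}$ shows that $\mathcal G_h$ has bounded $L^1$ norm on it. It also shows that $|\mathcal G_h|\le C|\zeta|^{-2}$ on the part $x_1\le0$. Moreover,

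$$W_h-\Xi_h=\int\left[K(s)-\theta(x_*+h\zeta)Z(s)\right]\mathcal G_h(\zeta-s)\,ds.$$

The term with $\theta$ tends to zero, because $\theta(x_*)=0$. The part of the line with $x_1>0$ corresponds to $s<-T/2$, where $K$ is exponentially small. The remaining part converges to $K*\mathcal G$ by dominated convergence. Thus the limit is the unique solution of (17).

Now move the integral for $\hat G(q_j/h)$ to the same line, and let $I$ be its part with $x_1<0$. Since $G(-\bar x)=-\overline{G(x)}$, the whole integral is $I-\bar I$. By dominated convergence,

$$I=h^{-1}e^{iq_jT}e^{-\pi q_j/2h}\left[i\pi E(q_j)+o(1)\right].$$

This proves (19) along a subsequence of an arbitrary sequence, and hence uniformly. ∎

### D. Proof of the theorem

We need one more fact, which is proved in Sec. V.

**Proposition 2.** *Each $\Theta_j$ is nonzero on an open dense subset of $\mathcal P$.*

Let $\mathcal P^0$ be the set where $J\Theta_1\cdots\Theta_m\neq0$. There the ratios $q_j/q_1$, $j\ge2$, are local coordinates. So $\boldsymbol\xi=T\mathbf q(c,\mu)$ maps $(0,\infty)\times\mathcal N$ diffeomorphically onto an open cone. A bounded change of $\boldsymbol\xi$ changes $(c,\mu)$ by $O(1/|\boldsymbol\xi|)$.

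(i) Let $\vartheta_j^{\mathbf n}$ be the value of $\vartheta_j$ at the point of $\mathcal N'$ where $\mathbf q$ is parallel to $\mathbf n$. For $0<\epsilon<1$ consider the cube

$$\left|\xi_j+\vartheta^{\mathbf n}_j-\pi\left(n_j+\tfrac12\right)\right|\le\epsilon,\qquad j=1,\dots,m.$$

For large $|\mathbf n|$ it lies in the cone. The $\Lambda_j$ are real and continuous on it, and by (19),

$$\Lambda_j=|\Theta_j|\cos(\xi_j+\vartheta_j^{\mathbf n})+o(1).$$

Hence $\Lambda_j$ has opposite signs on the two faces perpendicular to the $j$th axis. The Poincaré–Miranda theorem [13] states that $m$ continuous functions on an $m$-cube with this property have a common zero. At that zero (16) holds, so $\phi$ is an ES. Letting $\epsilon\to0$ slowly as $|\mathbf n|\to\infty$ gives (10).

(ii) For such an ES, Eq. (4) implies (16), and then (15). Thus $\chi=\phi-\Phi-\mathsf RG$ is odd, decays, and satisfies $\chi''=G-\Phi''$. It follows that $w=\phi-\Phi$ solves (14) on the real axis.

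Repeat the estimates of Lemma 2 on the real axis alone. In the norm $\sup e^{|x|/2}|w|$, the right side of (14) has Lipschitz constant $C(h+\epsilon_0)$ on functions bounded by $\epsilon_0$. For small $h$ and $\epsilon_0$, the function $w$ therefore coincides with the solution constructed above. So all $\Lambda_j$ vanish, and (19) gives (10). ∎

## V. Stokes constants of the higher resonances

### A. An integral equation

Consider kernels of the form

$$K=K_0+\mathbf 1_{s>0}\sum_l ir_le^{ip_ls}. \tag{20}$$

Here $K_0$ is bounded and integrable, and the finitely many $p_l$ are nonzero with $\mathrm{Im}\,p_l\ge0$. We call $\rho=\hat K_0+\sum r_l/(q-p_l)$ the multiplier of $K$, and put $g=1-q^2\rho$. For the kernel (11) this gives $g=q^2/\sigma$.

**Lemma 4.** *Suppose that no $p_l$ lies in $[0,Q)$. On this interval, $\mathcal E(q)=E(q)/q$ is the only continuous solution of*

$$\mathcal E(q)=\int_0^1(1-u)\,g(uq)\,\mathcal E(uq)\,\mathcal E\big((1-u)q\big)\,du \tag{21}$$

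*with $\mathcal E=2+O(q^2)$. If $g>0$ on $[0,Q)$, then $\mathcal E(Q)>0$.*

*Proof.* First let all $\mathrm{Im}\,p_l>0$, so that $K$ is integrable. For large $y$, inversion of (18) gives

$$\mathcal G=\frac i2\int_0^\infty Ee^{iq\zeta}dq,\qquad W=\frac i2\int_0^\infty\left[\rho E-\frac{E-2q}{q^2}\right]e^{iq\zeta}dq.$$

Therefore

$$\mathcal G'/\mathcal G=-2/\zeta+2iW'=i\int_0^\infty g\,\mathcal E\,e^{iq\zeta}dq.$$

Multiplying by $\mathcal G$, we find $qE(q)=\int_0^qg(s)\mathcal E(s)E(q-s)\,ds$, which is (21). The general case follows from Lemma 3 by replacing $p_l$ with $p_l+i\epsilon$ and letting $\epsilon\to0$.

Let $\Delta$ be the difference of two solutions, and put $I(q)=\int_0^q|\Delta|=O(q^3)$. On a compact subinterval, (21) gives $I'\le(2/q+C)I$. Thus $q^{-2}e^{-Cq}I$ is nonincreasing. It tends to zero at the origin, so $I=0$.

If $g>0$, then $\mathcal E$ is real by uniqueness. It has no first zero in $[0,Q)$, because the right side of (21) would be positive there. Keeping only $1/4\le u\le3/4$ in (21) and letting $q\to Q$, we get $\mathcal E(Q)>0$. ∎

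Positivity settles $\Theta_1$. It says nothing about the other constants, since $g$ changes sign at $q_1$.

### B. One analytic function for all resonances

We now use the resonant wavenumber itself as a complex parameter. Let $f(q)=\Omega^2(q)/q^2$. Call a complex pair $(p,\mu)$ *admissible* if $f$ is analytic near the segment $[0,p]$, $f'(p)\ne0$, and

$$f(tp)\ne f(p)\qquad\text{for }0\le t<1.$$

Admissible pairs form an open set. For such a pair put

$$g_p(t)=\frac{f(0)-f(p)}{f(tp)-f(p)},\qquad \rho_p(t)=\frac{1-g_p(t)}{t^2}.$$

Near $[0,1]$, the function $\rho_p$ is the sum of a simple pole at $t=1$ and an analytic function. Multiply the analytic part by a smooth cutoff equal to 1 on $[0,1]$. The result is the multiplier of a kernel (20) that is locally analytic in $(p,\mu)$.

Define $\Theta(p,\mu)=\mathcal E(1)$ for this kernel. By Lemma 4 the value does not depend on the cutoff. By Lemma 3 it is analytic on the admissible set. Real pairs with $0<p<2\pi$ and $\mu\in\mathcal D$ are admissible, because $f$ decreases there. For them $g_p>0$, so

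$$\Theta(p,\mu)>0,\qquad 0<p<2\pi. \tag{22}$$

**Admissibility below the real axis.** Let $\mu\in\mathcal D$, and let $p_0>0$ not be a multiple of $2\pi$. Put $c=\Omega(p_0)/p_0$. The solutions $t\in[0,1)$ of $f(tp_0)=f(p_0)$ are $q_l/p_0$, where $q_l<p_0$ are roots of (7). By Lemma 1 they are simple. They continue to analytic functions $t_l(p)$ that are real for real $p$.

At a root of (7) we have $qf'(q)=2c(\Omega'(q)-c)$. Differentiating $f(t_lp)=f(p)$ and using (8), we obtain

$$\frac{p_0\,t_l'(p_0)}{t_l(p_0)}=\frac{\Omega'(p_0)-c}{\Omega'(q_l)-c}-1<0. \tag{23}$$

If $p_0$ is a double root, then $f''(p_0)\neq0$ by concavity. In that case there is one further analytic solution, real for real $p$, with $t(p_0)=1$ and $t'(p_0)=-2/p_0<0$.

So when $p$ moves slightly below the real axis, all these solutions move into the upper half-plane, and the pair becomes admissible. This holds locally uniformly in $(p_0,\mu)$. The pairs so obtained with $2\pi n<\mathrm{Re}\,p<2\pi n+2\pi$ and $\mu\in\mathcal D$ form a connected set, which we call $\mathcal U_n$.

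**Boundary values.** We claim that for $(c,\mu)\in\mathcal P$,

$$\Theta(p,\mu)\to\Theta_j(c,\mu)\qquad\text{as }p\to q_j,\ \ \mathrm{Im}\,p<0. \tag{24}$$

Consider $q_j^{-2}\rho_p(q/q_j)$ near $0\le q\le q_j$. At $p=q_j$ it equals the multiplier $\rho$ of the kernel (11). Its poles are $q_j$ and $q_jt_l(p)$ for $l<j$. By (23) they lie in the closed upper half-plane.

In (11), replace the corresponding $j$ exponentials by those with the displaced poles and residues. Add to $K_0$ the inverse transform of the change in the regular part, multiplied by a cutoff equal to 1 on $[0,q_j]$. The new kernel has the form (20), and its multiplier on $[0,q_j)$ is $q_j^{-2}\rho_p(q/q_j)$.

Equation (21) is invariant under rescaling of $q$. Hence $E(q_j)/q_j=\Theta(p,\mu)$ for the new kernel. As $p\to q_j$, this kernel converges pointwise to (11) with common bounds. Lemma 3 gives (24).

### C. Passing from one arch to the next

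It remains to join $\mathcal U_{n-1}$ to $\mathcal U_n$ by admissible pairs. For families (a) and (b) only $n=1$ is needed, since $q_3<4\pi$, and we keep $\mu=0$. For family (c) we take $\mu=(\mu_1,0,\dots,0)$ with complex $|\mu_1|\le1/3$, so that $A\ne0$ for real $q$.

Let $p=2\pi n+\varepsilon$ with small $\varepsilon\neq0$. Then $f'(p)\ne0$. The solutions of $f(tp)=f(p)$ near $[0,1]$ form pairs close to $\tau=l/n$, where $l=1,\dots,n$. Near the origin $\Omega^2$ has the odd square root

$$\tilde\Omega(\varepsilon)=\varepsilon-\gamma\varepsilon^3+O(\varepsilon^5),\qquad \gamma=\frac1{24}-\frac{\mu_1}4.$$

The equation for $t$ is $\tilde\Omega(tp-2\pi l)=\pm t\,\tilde\Omega(\varepsilon)$. Its two solutions are analytic in $\varepsilon$:

$$t_-=\tau-\frac{\tau\varepsilon}{\pi n}+O(\varepsilon^2),\qquad t_+=\tau-\frac{\tau(1-\tau^2)}{2\pi n}\,\gamma\varepsilon^3+O(\varepsilon^4). \tag{25}$$

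For $l=n$, the solution $t_+$ is the trivial one, $t_+\equiv1$.

Follow the half-circle $\varepsilon=|\varepsilon|e^{i\alpha}$, $-\pi<\alpha<0$, with $|\varepsilon|$ small. On it $\mathrm{Im}\,t_->0$. Near the ends, where we shall take $\mu=0$, this uses the fact that the remainders in (25) have real Taylor coefficients, so their imaginary parts carry a factor $\sin\alpha$. This settles $n=1$ with $\mu=0$ throughout.

For $n\ge2$ the solutions $t_+$ would cross the segment if $\mu$ were kept at zero. We prevent this by rotating $\gamma$:

- On the two end arcs, where $|\sin\alpha|\le1/2$, take $\mu_1=0$. There $\sin3\alpha\le2\sin\alpha<0$, so $\mathrm{Im}\,t_+>0$ for $l<n$.
- On the middle arc, $-5\pi/6\le\alpha\le-\pi/6$, take $\gamma=e^{-3i\alpha-i\pi/2}/24$. Then $|\mu_1|\le1/3$, and $\mu_1=0$ at both ends of this arc. Also $\gamma\varepsilon^3=-i|\varepsilon|^3/24$, so again $\mathrm{Im}\,t_+>0$.

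The whole path is admissible, and it joins $\mathcal U_{n-1}$ to $\mathcal U_n$. Hence all the required sets $\mathcal U_n$ lie in one component of the admissible set. This component also contains the points (22).

*Proof of Proposition 2.* The set where $\Theta_j\ne0$ is open. Suppose that $\Theta_j$ vanishes on an open subset of $\mathcal P$. Since $\partial_cq_j\ne0$, we can use $(q_j,\mu)$ as coordinates there.

By (24), for each $\mu$ in an open set, $\Theta(\cdot,\mu)$ has zero boundary values on a real interval. By the Schwarz reflection principle it vanishes just below this interval. Thus $\Theta$ vanishes on an open subset of $\mathbb C\times\mathbb R^{m-2}$ inside some $\mathcal U_n$. By analyticity it vanishes on the whole component, which contradicts (22). ∎

## VI. Discussion and conclusions

Several resonances do not prohibit radiationless motion of a kink in the DDbSG lattice. The two subkinks emit $m$ linear waves, with amplitudes of the different orders $e^{-\pi q_j/2h}$. The conditions (10) make all of them interfere destructively at once. The further-neighbor couplings supply the freedom needed to satisfy these conditions.

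In the array of Ref. [3], three-resonance ESs therefore exist for every $\eta>0$. They occur for both signs of the mutual inductance, and for arbitrarily small $|\nu|$. Since $\Omega'(q_2)>c$, one of the resonant waves has a positive group velocity, larger than the soliton velocity. So the negative group velocity suggested in Ref. [3] is not necessary at every resonance.

These results are consistent with the computations of Refs. [3,6]. At a preassigned $\nu$, Eq. (10) imposes three conditions on the two parameters $\kappa$ and $v$, so a scan is not expected to meet a solution. The single-root rule describes which ESs persist under changes of the parameters, but it does not decide which ones exist.

The theorem has limits. The couplings $\mu$ are tuned, so it gives no soliton at a prescribed value such as exactly $\nu=0$. It provides no explicit threshold for $\kappa$, and no uniqueness for a given $\mathbf n$. The stability of these solitons and their signature in the current-voltage characteristics are not addressed here.
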